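\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ALtheorem}{Abresch--Langer Theorem}
\newtheorem*{ALconjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[The saddle point property]{A Short Proof of the Saddle Point
Property of Abresch--Langer Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the curve shortening flow, an outward parallel curve of an
Abresch--Langer curve becomes asymptotically a multiple circle, while an
inward one develops cusps. This was conjectured by Abresch and Langer and
proved by Au. We give a short proof by the maximum principle. The
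logarithmic derivative of the curvature satisfies a parabolic equation for
which the self-similar profiles, stretched to a common period, are
barriers. One sliding argument along this family serves for both
perturbations.
\end{abstract}

\maketitle

A family of closed immersed plane curves with curvature $\kappa$ and
outward unit normal $\bn$ moves by the curve shortening flow if
\begin{equation}\label{flow}
\gamma_t=-\kappa\bn .
\end{equation}
An embedded curve shrinks to a round point, by Gage and Hamilton \cite{GH}
and Grayson \cite{Gr}. A curve with crossings may instead lose a loop while
the rest of it survives \cite{An}. We are concerned with the self-similar
curves that separate these two kinds of behavior.

Identify the plane with $\mathbb C$, and parametrize a locally convex curve
by the angle $\theta$ of its normal $\bn=e^{i\theta}$. A prime will denote
$\partial/\partial\theta$. The support function
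$h=\langle\gamma,\bn\rangle$ and the radius of curvature $\rho=1/\kappa$
satisfy
\begin{equation}\label{support}
\gamma=(h+ih')e^{i\theta},\qquad \gamma'=i\rho e^{i\theta},\qquad
h''+h=\rho .
\end{equation}
Up to scale, the curve contracts homothetically to the origin when
$h=\kappa$. For $\alpha>1$, let $g_\alpha$ be the solution of the resulting
equation
\begin{equation}\label{ode}
g_\alpha''+g_\alpha=1/g_\alpha,\qquad g_\alpha(0)=\alpha,\qquad
g_\alpha'(0)=0 .
\end{equation}
The first integral $g_\alpha'^2+g_\alpha^2-2\log g_\alpha$ shows that
$g_\alpha$ is positive, even and periodic. If $2\ell_\alpha$ is its least
period, then $g_\alpha'<0$ on $(0,\ell_\alpha)$ and
$g_\alpha(\ell_\alpha)<1$. The classification of these curves in \cite{AL}
(see also \cite{EW}) rests on the following fact.

\begin{ALtheorem}
The half-period $\ell_\alpha$ is strictly decreasing in
$\alpha\in(1,\infty)$, with range $(\pi/2,\pi/\sqrt2)$.
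\end{ALtheorem}

Fix coprime positive integers $m,n$ with $1/2<m/n<1/\sqrt2$. Put
$\ell=m\pi/n$, and let $a$ be the number with $\ell_a=\ell$. Then $g=g_a$ is
the support function of the closed \emph{Abresch--Langer curve}
$\gamma_{m,n}$, which has rotation index $m$. This curve, its parallel
curves and their evolutions have $n$ \emph{tips}, at
$\theta\in2\ell\mathbb Z$, each on an axis of symmetry. A \emph{leaf} is the
loop obtained by following the curve both ways from a tip until it returns
to that axis. Abresch and Langer made the following prediction.

\begin{ALconjecture}
For small $|\eps|$, the flow of $\gamma_{m,n}+\eps\bn$ is asymptotic to an
$m$-fold circle if $\eps>0$, and to a curve with $n$ cusps if $\eps<0$.
\end{ALconjecture}

Au \cite{Au} confirmed the conjecture. We prove his theorem in the following
precise form.

\begin{maintheorem}
Let $\gamma(\cdot,t)$, $0\le t<T$, be the maximal solution of \eqref{flow}
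starting from $\gamma_{m,n}+\eps\bn$.
\begin{enumerate}
\item[(a)] If $\eps>0$, the normalized flow $\gamma/\sqrt{2(T-t)}$ exists
for all times $\tau=-\frac12\log(1-t/T)\in[0,\infty)$, and converges in
$C^\infty$ to the $m$-fold unit circle as $\tau\to\infty$.
\item[(b)] If $\eps<0$ and $|\eps|$ is small, the leaves have positive area
for $t<T$. As $t\to T$ they contract to $n$ distinct points, and the
curvature blows up at their tips. The curves $\gamma(\cdot,t)$ converge
uniformly to a closed curve $\Gamma_{m,n}$ made of $n$ smooth arcs of
positive curvature, which meet in cusps at these $n$ points. The
convergence is smooth in the interior of the arcs.
\end{enumerate}
\end{maintheorem}

The argument in Au's 2001 preprint uses the Sturm oscillation theorem, two
entropy functionals and their second variations, a compactness argument, and
width and graph estimates for a leaf. Chou and Wang \cite{CW} later improved
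his solution. Wang \cite{W} and Cortissoz and Murcia \cite{CM} studied the
stability of $m$-fold circles under symmetric perturbations. We have not had
access to the full texts of \cite{CW} and \cite{W}, and make no step-by-step
comparison with them. The proof below needs no entropy, zero counting,
limits along subsequences, or classification of singularities. It quotes
only standard parabolic theory and the Abresch--Langer Theorem, which
already enters the definition of $\gamma_{m,n}$.

Several ingredients have precedents. The monotonicity of $\kappa$ on a
half-period is observed in \cite{Au}. Angenent \cite{An} bounded
$\kappa'/\kappa$ by comparison with travelling waves, and bounded $\kappa$
below by a cosine near its maximum; see also \cite{LPT}. Blow-up on an
interval of length $\pi$, as in Proposition~\ref{blowup}, goes back to
Friedman and McLeod \cite{FM} for the Dirichlet problem, and to \cite{An}
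for curves with a loop. Sliding along a family of barriers is the classical
sweeping method. The ingredient that we have not seen elsewhere is the
family of barriers in Lemma~\ref{identity}.

In \S1 we construct the barriers and carry out the sliding argument. Part
(a) follows in \S2, and part (b) is proved in \S3.

\section{Formulation and Barriers}

The initial curve has support function $g+\eps$ and radius of curvature
$1/g+\eps$, which is positive when $\eps>-1/a$. In the parameter $\theta$
the flow becomes $h_t=-\kappa$, so that
\begin{equation}\label{kappa}
\kappa_t=\kappa^2(\kappa''+\kappa),\qquad
\kappa(\cdot,0)=\frac{g}{1+\eps g}.
\end{equation}
This problem has a unique maximal smooth positive periodic solution. By
uniqueness, $\kappa$ and $h$ are even and $2\ell$-periodic. We use the usual
interior estimates \cite{Li}: if a solution of \eqref{kappa}, or of its
normalized form, lies between positive constants on a space-time cylinder,
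then all its derivatives are bounded away from the parabolic boundary. In
particular the flow continues as long as $\kappa$ and $1/\kappa$ are
bounded.

We stretch each $g_\alpha$ to half-period $\ell$ and pass to logarithmic
derivatives:
\[
\lambda_\alpha=\frac{\ell_\alpha}{\ell},\qquad
f_\alpha(\theta)=g_\alpha(\lambda_\alpha\theta),\qquad
z_\alpha=-\frac{f_\alpha'}{f_\alpha},\qquad
y=-\frac{\kappa'}{\kappa}.
\]
Both $y$ and $z_\alpha$ vanish at $\theta=0$ and $\theta=\ell$, and
\begin{equation}\label{initial}
y(\cdot,0)=\frac{z_a}{1+\eps g}.
\end{equation}
Since $g_\alpha''(\ell_\alpha)\ne0$, the implicit function theorem shows
that $\ell_\alpha$ is smooth in $\alpha$. The function $z_\alpha$ is
positive on $(0,\ell)$, and its zeros at the ends are simple, because
$z_\alpha'=\lambda_\alpha^2(1-f_\alpha^{-2})\neq0$ there. Hence
\begin{equation}\label{smooth}
\frac{z_\alpha(\theta)}{\theta(\ell-\theta)}\quad
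\text{extends to a smooth positive function on }(1,\infty)\times[0,\ell].
\end{equation}

\begin{lemma}\label{identity}
Let $N[z]=z''-4zz'+2z^3+2z$. Then
\[
y_t=\kappa^2N[y]\qquad\text{and}\qquad
N[z_\alpha]=2(1-\lambda_\alpha^2)\,z_\alpha .
\]
\end{lemma}

\begin{proof}
If $f>0$ and $z=-f'/f$, then $f(f''+f)=f^2(1+z^2-z')$. Differentiation gives
\[
-\bigl(f(f''+f)\bigr)'=f^2N[z].
\]
For $f=\kappa$, the left side is $-(\kappa_t/\kappa)'=y_t$. For
$f=f_\alpha$, equation \eqref{ode} gives
$f(f''+f)=\lambda_\alpha^2+(1-\lambda_\alpha^2)f^2$, so the left side is
$2(1-\lambda_\alpha^2)f^2z_\alpha$.
\end{proof}

By the Abresch--Langer Theorem, $N[z_\alpha]$ therefore has the sign of
$\alpha-a$ on $(0,\ell)$.

Once $\kappa$ is regarded as a given coefficient, the equation for $y$ obeys
the comparison principle. Namely, let $z(\theta,t)$ be smooth and vanish at
$\theta=0,\ell$. If $z_t\ge\kappa^2N[z]$, then the inequality $y\le z$ on
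$[0,\ell]$ is preserved in time. If $z_t\le\kappa^2N[z]$, then $y\ge z$ is
preserved. This is the linear maximum principle for $w=y-z$, since
\[
N[y]-N[z]=w''-4yw'+2\,(y^2+yz+z^2+1-2z')\,w .
\]

\begin{lemma}\label{basic}
We have $\kappa'\le0$ on $[0,\ell]$, so that $M(t)=\kappa(0,t)$ and
$\mu(t)=\kappa(\ell,t)$ are the maximum and minimum of the curvature.
Moreover $\mu$ is increasing, $T<\infty$, and
\begin{equation}\label{rates}
\mu(t)\le\frac1{\sqrt{2(T-t)}}\le M(t).
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $z=0$ gives $y\ge0$. Then \eqref{kappa} yields
$\mu_t\ge\mu^3$ and $M_t\le M^3$. Thus $\mu^{-2}+2t$ is nonincreasing, which
gives $T<\infty$ and the first inequality. By maximality of $T$, the
function $M$ is unbounded. As $M^{-2}+2t$ is nondecreasing, it is at most
$2T$.
\end{proof}

The next proposition is the main step for both signs of $\eps$.

\begin{proposition}\label{slide}
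Suppose that $M/\mu$ is bounded on $[0,T)$.
\begin{enumerate}
\item[(i)] If $\eps>0$ and $1<\beta<a$, then $y\le z_\beta$ on $[0,\ell]$
for all $t$ near $T$.
\item[(ii)] If $\eps<0$ and $\beta>a$, then $y\ge z_\beta$ on $[0,\ell]$ for
all $t$ near $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{smooth}, $z_\alpha/z_a\to1$ uniformly as $\alpha\to a$. So by
\eqref{initial} there is $\alpha_0$ strictly between $a$ and $\beta$ with
$y(\cdot,0)\le z_{\alpha_0}$ in case (i), and $y(\cdot,0)\ge z_{\alpha_0}$
in case (ii). On the compact interval $J$ with ends $\alpha_0$ and $\beta$
we have $\lambda_\alpha\ne1$. By \eqref{smooth} and Lemma~\ref{identity},
there is $\delta>0$ such that
\[
\delta\,|\partial_\alpha z_\alpha|\le|N[z_\alpha]|
\qquad\text{on }J\times[0,\ell].
\]
Let $\alpha(t)$ travel from $\alpha_0$ toward $\beta$ with speed
$\delta\mu(t)^2$, and stop on arrival. The hypothesis and \eqref{rates} give
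$\int_0^T\mu^2\,dt=\infty$, so it arrives at a time $t_1<T$.

Since $\mu\le\kappa$, the function $z=z_{\alpha(t)}$ satisfies
$|z_t|\le\kappa^2|N[z]|$. In case (i), $N[z]\le0$, and so
$z_t\ge\kappa^2N[z]$. In case (ii), $N[z]\ge0$, and so
$z_t\le\kappa^2N[z]$. Apply the comparison principle on $[0,t_1]$ and then
on $[t_1,T)$.
\end{proof}

To convert these bounds into bounds for $M/\mu$, we note that
\begin{equation}\label{ratio}
\frac M\mu=\exp\int_0^\ell y\,d\theta,\qquad
R(\alpha):=\frac{\max g_\alpha}{\min g_\alpha}
=\exp\int_0^\ell z_\alpha\,d\theta .
\end{equation}
Here $R(\alpha)>\alpha$, and the first integral shows that $R(\alpha)\to1$
as $\alpha\to1$.

\section{Outward Perturbation}

Let $\eps>0$. By \eqref{initial} we have $y\le z_a$ at $t=0$, and this
persists because $N[z_a]=0$. Hence $M/\mu\le R(a)$.
Proposition~\ref{slide}(i) now gives $\limsup_{t\to T}M/\mu\le R(\beta)$ for
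every $\beta\in(1,a)$. So $M/\mu\to1$, and by \eqref{rates},
\[
\tilde\kappa:=\sqrt{2(T-t)}\,\kappa\longrightarrow1\qquad\text{uniformly}.
\]
The normalized curvature solves
$\tilde\kappa_\tau=\tilde\kappa^2(\tilde\kappa''+\tilde\kappa)-\tilde\kappa$
for $0\le\tau<\infty$. The interior estimates and interpolation show that
the convergence holds in $C^\infty$.

The normalized support function satisfies
$\tilde h''+\tilde h=1/\tilde\kappa$. Since $\pi<2\ell<2\pi$, the operator
$\partial_\theta^2+1$ is invertible on $2\ell$-periodic functions. Therefore
$\tilde h\to1$ in $C^\infty$, which proves part (a). \qed

\medskip
\noindent\emph{Remark.} The algebraic area decreases at the rate $2m\pi$ and
tends to zero, so it equals $2m\pi(T-t)$. Our normalization is thus the one
by area used in \cite{Au}.

\section{Inward Perturbation}

Let $\eps<0$. This time
\begin{equation}\label{unbounded}
M/\mu\ \text{ is unbounded on }[0,T).
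\end{equation}
Otherwise Proposition~\ref{slide}(ii) and \eqref{ratio} would give
$\sup M/\mu\ge R(\beta)>\beta$ for every $\beta>a$, which is absurd. We
shall use \eqref{unbounded} to locate the blow-up.

As $g''+g>0$, we have $\kappa_t>0$ at $t=0$ when $|\eps|$ is small. The
function $v=\kappa_t$ solves the linear equation
$v_t=\kappa^2v''+(2\kappa\kappa''+3\kappa^2)v$, and so it stays nonnegative.
Hence $\kappa''+\kappa\ge0$, and $\rho(\theta,t)$ decreases to a limit
$\rho_T(\theta)\ge0$ as $t\to T$. The convergence also holds in $L^1$, and
$\rho_T$ is nondecreasing on $[0,\ell]$. Furthermore,
\begin{equation}\label{cosine}
|\kappa'|\le M,\qquad\qquad
\kappa\ge M\cos\theta\quad\text{on }[0,\pi/2].
\end{equation}
The first bound holds because
$(\kappa'^2+\kappa^2)'=2\kappa'(\kappa''+\kappa)\le0$ on $[0,\ell]$. The
second follows from
\[
\kappa(\theta)=M\cos\theta
+\int_0^\theta\sin(\theta-\phi)\,(\kappa''+\kappa)(\phi)\,d\phi .
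\]

\begin{proposition}\label{blowup}
We have $\rho_T=0$ on $[0,\pi/2)$ and $\rho_T>0$ on $(\pi/2,\ell]$.
\end{proposition}

\begin{proof}
Let $b=\sup\{\theta\in[0,\ell]:\rho_T(\theta)=0\}$. Since $M\to\infty$,
\eqref{cosine} gives $b\ge\pi/2$. Suppose that $b>\pi/2$, and put
\[
I(t)=\int_0^b\rho\cos\theta\,d\theta .
\]
Then $I(t)\to0$ as $t\to T$. Using $\rho_t=-(\kappa''+\kappa)$, integration
by parts, and $\pi/2<b<\pi$, we find
\[
I_t=-\kappa'(b,t)\cos b-\kappa(b,t)\sin b<0 .
\]
Hence $I>0$ on $[0,T)$. Together with the two bounds in \eqref{cosine}, this
gives
\[
\int_{\pi/2}^b\frac{|\cos\theta|\,d\theta}{\kappa(b,t)/M+b-\theta}
\le M\int_{\pi/2}^b\frac{|\cos\theta|}{\kappa}\,d\theta
<M\int_0^{\pi/2}\frac{\cos\theta}{\kappa}\,d\theta\le\frac\pi2 .
\]
The integral on the left tends to infinity if $\kappa(b,t)/M\to0$. So there
is a constant $c>0$ with $\kappa(b,t)\ge cM(t)$ for all $t$.

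If $b=\ell$, this contradicts \eqref{unbounded}. If $b<\ell$, then
$|\kappa'|\le M$ gives $\kappa\ge cM/2\to\infty$ on $[b,b+c/2]$, which
contradicts the definition of $b$.
\end{proof}

Part (b) can now be read off from \eqref{support}. By symmetry it is enough
to consider the tip $\theta=0$ and the arc that follows it.

\medskip
\noindent\emph{The limit curve.} Integrating $(h''+h)\cos(\ell-\theta)$ by
parts gives $h(0,t)\sin\ell=\int_0^\ell\rho\cos(\ell-\theta)\,d\theta$. By
Proposition~\ref{blowup}, the tip $\gamma(0,t)=h(0,t)$ tends to
\[
p=\frac1{\sin\ell}\int_{\pi/2}^\ell\rho_T\cos(\ell-\theta)\,d\theta>0 .
\]
Consequently $\gamma(\theta,t)$ converges uniformly to the closed curve
\[
\Gamma_{m,n}(\theta)=p+\int_0^\theta i\rho_T(\phi)\,e^{i\phi}\,d\phi ,
\]
which equals $p$ for $|\theta|\le\pi/2$. The $n$ tips tend to the points
$pe^{2ij\ell}$, $0\le j<n$. These are distinct because $m$ and $n$ are
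coprime.

On each compact subinterval of $(\pi/2,\,2\ell-\pi/2)$, the curvature stays
between positive constants, by Lemma~\ref{basic} and
Proposition~\ref{blowup}. The interior estimates show that the convergence
is smooth there, and that the limit is a smooth arc of positive curvature.
Its unit tangent is $ie^{i\theta}$. Thus $\Gamma_{m,n}$ arrives at $p$ with
tangent $ie^{-i\pi/2}=1$ and leaves with tangent $ie^{i\pi/2}=-1$. So $p$ is
a cusp.

\medskip
\noindent\emph{The leaves.} The height
$\im\gamma(\theta,t)=\int_0^\theta\rho\cos\phi\,d\phi$ is strictly
increasing on $[0,\pi/2]$ and strictly decreasing on $[\pi/2,\pi]$. For
$0\le\phi\le\pi/2$, the distance from $\pi-\phi$ to $2\ell\mathbb Z$ is at
least $\phi$. Hence $\rho(\pi-\phi,t)\ge\rho(\phi,t)$, and so
$\im\gamma(\pi,t)\le0$. The height therefore has exactly one zero
$\sigma(t)$ in $(\pi/2,\pi]$, and the leaf is the arc
$|\theta|\le\sigma(t)$. Since $\re\gamma$ is strictly decreasing on
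$[0,\pi]$, the leaf is a simple loop, and it has positive area for every
$t<T$.

By Proposition~\ref{blowup}, $\im\Gamma_{m,n}<0$ on $(\pi/2,\ell]$. It
follows that $\sigma(t)\to\pi/2$. So the leaf contracts to $p$ and its area
tends to zero as $t\to T$, while the curvature $M(t)$ at its tip tends to
infinity. This proves part (b). \qed

\medskip
\noindent\emph{Remark.} The limit in (b) has positive length, so normalizing
by length changes it only by a dilation.

\medskip
\noindent\emph{Remark.} Part (b) holds on the whole range $-1/a<\eps<0$,
since smallness was used only to get $\kappa_t\ge0$. In general,
$P=\kappa_t/\kappa$ solves $P_t=\kappa^2P''+2\kappa\kappa'P'+2P^2$, so
$P\ge-C$ for some constant $C\ge0$. Then $e^{Ct}\kappa$ is nondecreasing in
$t$, and $\rho$ still converges pointwise and boundedly. The function
$k=\kappa+C/\mu(0)$ is comparable to $\kappa$ and satisfies $k''+k\ge0$.
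Applying the proof of \eqref{cosine} to $k$ gives both bounds up to constant
factors, which is all that the rest of the section requires.

\end{document}
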